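# WORST-CASE POWER OF THE KAC–RICE TEST

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Kac–Rice test of Taylor, Loftus and Tibshirani attaches an exact p-value for the global null to a penalized regression problem. It is known to be unbiased for the lasso with normalized predictors. We determine how far its power can fall below the level $\alpha$ for general lasso and group lasso designs, and we find three regimes.

For the group lasso with orthonormal groups of equal size and equal weight, the test is unbiased, whatever the correlations between groups. This fails for every pair of different sizes.

For the lasso with an arbitrary design, for every polyhedral penalty, and for orthonormal groups of arbitrary sizes and weights, the power is at least $\alpha/2$. The constant $1/2$ is optimal.

For groups that are not orthonormal, the power can be arbitrarily close to zero at every level, even with groups of size two, equal weights and unit columns.

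## 1. Introduction

A penalized least-squares estimator vanishes when its tuning parameter is large. The value at which it first leaves zero measures the evidence against the hypothesis of pure noise. This value is the maximum of a Gaussian process, and its null distribution is seldom explicit.

Post-selection inference avoids the difficulty by conditioning [LTTT14, LSST16, TTLT16]. Once the location of the maximum and the rest of the data are fixed, the height of the maximum has an explicit one-dimensional law. Taylor, Loftus and Tibshirani [TLT16] computed this law for a large class of penalties, and so obtained a test of exact level. Whether such a test rejects more often in the presence of a signal is a separate question. It was answered positively for the lasso with normalized columns in [ADM18], which notes the lack of results under the alternative for the general statistic. We settle the question for general lasso and group lasso designs.

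**1.1. Hypothesis testing using a penalty.** We observe
$$Y=\mu+Z,\qquad \mu=X\beta,\qquad Z\sim\mathcal N(0,\mathrm{Id}_n),$$
where $X\in\mathbb R^{n\times p}$ is a nonzero design. We test $\mu=0$ against $\mu\ne0$. A known positive definite noise covariance reduces to this case by whitening. Given a norm $\mathcal P$ on $\mathbb R^p$, set
$$N(y):=\max\{\langle X\eta,y\rangle:\ \mathcal P(\eta)\le1\}.$$
Then $N$ is a seminorm, and $N(Y)$ is the smallest $\lambda$ for which $0$ minimizes $\frac12\|Y-X\beta\|^2+\lambda\mathcal P(\beta)$. We write $\varphi$ and $\Phi$ for the standard normal density and distribution function, and $\bar\Phi=1-\Phi$.

**1.2. The Kac–Rice test.** The tests we study have the following form. A unit vector $\theta$ is selected from the data, and we put
$$R:=\langle\theta,Y\rangle,\qquad W:=Y-R\theta .$$
We condition on a $\sigma$-field $\mathcal G\subset\sigma(Y)$ for which $\theta$ and $W$ are measurable, and given which the null law of $R$ has no atom. The p-value $S$ is the survival function of this conditional law, evaluated at $R$. It is uniform under the null, and the test rejects when $S\le\alpha$. The main examples of [TLT16] are as follows.

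*Group lasso.* Let $X=(X_1,\dots,X_G)$ and $\mathcal P(\beta)=\sum_g w_g\|\beta_g\|$, so that $N(y)=\max_g\|X_g^\top y\|/w_g$. We assume that the matrices $X_gX_g^\top/w_g^2$ are nonzero and pairwise distinct. Almost surely, a single group $\hat g$ then attains the maximum at $Y$, and we say that it is *selected*. Let $P_g$ be the orthogonal projection onto the range of $X_g$, and let $d_g$ be its rank. Take
$$\theta=P_{\hat g}Y/\|P_{\hat g}Y\|,\qquad \mathcal G=\sigma(\hat g,\theta,W),\qquad I=\{r>0:\ \hat g\text{ is selected at }W+r\theta\}.$$
The set $I$ is an interval, because the score of $\hat g$ is linear in $r$ and the other scores are convex. Under the null and given $\mathcal G$, the variable $R$ follows the $\chi_{d_{\hat g}}$ law restricted to $I$. Hence
$$S=\frac{\int_{I\cap[R,\infty)}r^{d_{\hat g}-1}e^{-r^2/2}\,dr}{\int_{I}r^{d_{\hat g}-1}e^{-r^2/2}\,dr}.\tag{1}$$
We call the groups *orthonormal* if $X_g^\top X_g=\mathrm{Id}$ for every $g$. This places no restriction on the correlations between groups.

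*Lasso.* This is the case where each group is a single column and all weights equal one. For a polyhedral norm with vertices $\pm\eta_j$, the test is that of the lasso with columns $X\eta_j$.

*Principal components.* Here $Y$ is a matrix, $X$ is the identity and $\mathcal P$ is the nuclear norm. Then $\theta=u_1v_1^\top$ is formed from the leading singular vectors, $R$ is the largest singular value, and $\mathcal G=\sigma(\theta,W)$.

The behavior of the power depends on the condition
$$\theta=\nabla N(Y)/\|\nabla N(Y)\|\quad\text{almost surely}.\tag{G}$$
It holds for the lasso and all polyhedral norms with any design, for orthonormal groups of any sizes and weights, and for principal components. It generally fails for other groups, since $\nabla N(Y)$ is proportional to $X_{\hat g}X_{\hat g}^\top Y$.

**1.3. Power of the Kac–Rice test.** Throughout, $\alpha\in(0,1)$ and $z:=\bar\Phi^{-1}(\alpha/2)$. Our first result is a lower bound that depends neither on the design nor on the dimension.

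**Theorem 1.** *Under* (G), *one has $\mathbb P_\mu\{S\le\alpha\}\ge\alpha/2$ for every $\mu$.*

The constant cannot be improved, even for the lasso.

**Theorem 2** (Lasso). *Let $b(\alpha)$ be the infimum of $\mathbb P_\mu\{S\le\alpha\}$ over all lasso designs and all $\mu$. Then*
$$\frac\alpha2+\int_0^\infty\frac{\bar\Phi(z+m)}{\bar\Phi(m)}\,\varphi(m)\,dm\ \le\ b(\alpha)\ \le\ \inf_{m>0}\big\{\alpha\Phi(m)+\bar\Phi(z+m)\big\}.$$
*The upper bound already holds for designs with $n=2$. In particular, $b(\alpha)<\alpha$ for every $\alpha$, and $b(\alpha)/\alpha\to1/2$ as $\alpha\to0$.*

For instance, $0.032\le b(0.05)\le0.042$. For orthonormal groups with equal weights, the sizes decide whether unbiasedness is guaranteed.

**Theorem 3** (Orthonormal groups). *Consider the group lasso with orthonormal groups and equal weights.*

1. *If all groups have the same size, then $\mathbb P_\mu\{S\le\alpha\}>\alpha$ for every design and every $\mu=X\beta\neq0$.*
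2. *For all integers $1\le d<D$ and every $\alpha$, there are a design made of groups of sizes $d$ and $D$, and a mean $\mu=X\beta$, such that $\mathbb P_\mu\{S\le\alpha\}<\alpha$.*

**1.4. Extension to general groups.** Without (G), no positive lower bound remains.

**Theorem 4** (General groups). *For every $\alpha$ and every $\varepsilon>0$, there are a design with unit columns, groups of size two and equal weights, and a mean $\mu=X\beta$, such that $\mathbb P_\mu\{S\le\alpha\}<\varepsilon$.*

Normalizing the columns therefore gives the group test no power guarantee, whereas orthonormalizing each group does. The table summarizes the worst case over designs, means and levels.

| Class of designs | Infimum of $\mathbb P_\mu\{S\le\alpha\}/\alpha$ |
|---|---|
| Orthonormal groups, equal sizes and weights | $1$ |
| Lasso and polyhedral norms, any design | $1/2$ |
| Orthonormal groups, any sizes and weights | $1/2$ |
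| General groups | $0$ |

The third class contains the lasso, since column norms can be absorbed into the weights. We do not determine the exact value of $b(\alpha)$ at a fixed level.

**1.5. Previous works.** The pivot and its null distribution are due to [TLT16]. The statistic (1) is also the truncated $\chi$ test of [LT14], and the test for principal components is developed in [CTT17]. The optimality theory of [FST14] concerns conditional tests of a selected parameter, here $\langle\theta,\mu\rangle$. It does not give unbiasedness against the global alternative, under which that parameter may have either sign.

The closest result is the theorem of Azaïs, De Castro and Mourareau [ADM18], which gives unbiasedness for groups of size one in Theorem 3(1). Proposition 5 below extends their power formula, and the proof of Theorem 3(1) follows their use of Anderson's inequality [And55]. Theorem 1 relies instead on the Gaussian isoperimetric inequality [ST74, Bor75].

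**1.6. Organization of the paper.** Section 2 proves the lower bounds, and Section 3 constructs the lasso designs of Theorem 2. Orthonormal groups are treated in Section 4, and general groups in Section 5. Two elementary lemmas are given in the Appendix.

## 2. Lower bounds on the power

**2.1. Model and notation.** Set $T:=\langle\theta,\mu\rangle$, which is $\mathcal G$-measurable. The likelihood ratio factors as
$$L(Y):=\frac{d\mathbb P_\mu}{d\mathbb P_0}(Y)=e^{TR}\,e^{\langle W,\mu\rangle-\|\mu\|^2/2},$$
and the second factor is $\mathcal G$-measurable. Therefore
$$\mathbb P_\mu\{S\le\alpha\mid\mathcal G\}=\frac{\mathbb E_0[e^{TR}\mathbb 1_{\{S\le\alpha\}}\mid\mathcal G]}{\mathbb E_0[e^{TR}\mid\mathcal G]}.\tag{2}$$
Given $\mathcal G$, the indicator is a nondecreasing function of $R$ with null mean $\alpha$. Two nondecreasing functions of one variable have nonnegative covariance, so
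$$\mathbb P_\mu\{S\le\alpha\mid\mathcal G\}\ge\alpha\qquad\text{on }\{T\ge0\}.\tag{3}$$
Power can thus be lost only when the selected direction points against the signal.

**2.2. Distribution of the selected mean.** The next lemma bounds how often, and by how much, this happens.

**Lemma 1.** *Under* (G), *one has $\mathbb P_\mu\{T\le-t\}\le\bar\Phi(t)$ for every $t>0$.*

*Proof.* Let $\Omega$ be the set of points where $N$ is positive and differentiable. It has full Lebesgue measure. Since $N$ is a seminorm, the gradient $v=\nabla N(y)$ at a point $y\in\Omega$ satisfies
$$\langle v,y\rangle=N(y),\qquad|\langle v,y'\rangle|\le N(y')\quad\text{for all }y'.$$
In particular $v\ne0$. Define
$$A:=\big\{x:\ \mu+x\in\Omega,\ \ \langle\nabla N(\mu+x),\mu\rangle\le-t\,\|\nabla N(\mu+x)\|\big\}.$$
The probability to be bounded is $\gamma(A)$, where $\gamma$ is the standard Gaussian measure.

Take $x,x'\in A$, labelled so that $N(\mu+x)\ge N(\mu+x')$, and let $v=\nabla N(\mu+x)$. Then
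$$\langle v,\mu+x\rangle=N(\mu+x)\ge N(\mu+x')\ge-\langle v,\mu+x'\rangle .$$
It follows that $\langle v,x+x'\rangle\ge-2\langle v,\mu\rangle\ge2t\|v\|$, whence $\|x+x'\|\ge2t$.

The sets $A$ and $-A$ are therefore at distance at least $2t$. Their open $t$-neighborhoods are disjoint and have the same Gaussian measure, which is thus at most $1/2$. The Gaussian isoperimetric inequality states that the $t$-neighborhood of a Borel set $A$ has measure at least $\Phi(\Phi^{-1}(\gamma(A))+t)$. Hence $\Phi^{-1}(\gamma(A))\le-t$. ∎

*Proof of Theorem 1.* Letting $t\downarrow0$ in Lemma 1 gives $\mathbb P_\mu\{T<0\}\le1/2$. Taking expectations in (3) gives the result. ∎

**2.3. The lower bound for the lasso.** For $m\ge0$, set
$$\pi(m):=\bar\Phi(z+m)/\bar\Phi(m).$$
One has $\pi(0)=\alpha$, and $\pi$ is nonincreasing because $\varphi/\bar\Phi$ is increasing.

**Lemma 2.** *For the lasso, $\mathbb P_\mu\{S\le\alpha\mid\mathcal G\}\ge\pi(\max(-T,0))$.*

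*Proof.* By (3), we may assume $T=-m<0$. Let $0\le r_-<r_+\le\infty$ be the endpoints of $I$, and put $q_\pm=\bar\Phi(r_\pm)$. Denote by $Q_I$ the quantile function of the standard normal law restricted to $I$, and by $Q$ that of its restriction to $(0,\infty)$.

The function $\kappa=\varphi\circ\bar\Phi^{-1}$ is concave and increasing on $[0,1/2]$, and it vanishes at $0$. Since $\bar\Phi(Q_I(u))=(1-u)q_-+uq_+$ and $q_-\le 1/2$, we get
$$Q_I'(u)=\frac{q_--q_+}{\kappa((1-u)q_-+uq_+)}\le\frac{q_-}{\kappa((1-u)q_-)}\le\frac{1/2}{\kappa((1-u)/2)}=Q'(u).$$

By (2), the conditional density of $1-S$ is proportional to $e^{-mQ_I}$. Its ratio to $e^{-mQ}$ is nondecreasing. The conditional probability of $\{1-S\ge1-\alpha\}$ is therefore smallest when $I=(0,\infty)$. In that case $R$ follows $\mathcal N(-m,1)$ conditioned to be positive, and the test rejects when $R\ge z$. This has probability $\pi(m)$. ∎

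By Lemma 1, the variable $\max(-T,0)$ is stochastically smaller than the positive part of a standard normal variable. As $\pi$ is nonincreasing, Lemma 2 yields
$$\mathbb P_\mu\{S\le\alpha\}\ge\frac\alpha2+\int_0^\infty\pi(m)\varphi(m)\,dm,$$
which is the lower bound of Theorem 2.

Since $\varphi/\bar\Phi\ge\sqrt{2/\pi}$ on $[0,\infty)$, the integral is at least $\sqrt{2/\pi}\,(\varphi(z)-z\alpha/2)$. For $\alpha=0.05$, this gives $b(\alpha)\ge0.032$.

## 3. Least favorable designs for the lasso

This section completes the proof of Theorem 2. The statistic (1) depends on $Y$ only through its projection onto the range of $X$. In all our examples, we may therefore take any $\mu\in\mathbb R^n$ and replace it by its projection afterwards.

We use nearly collinear predictors of different norms. They cut the region where $T>0$ into short intervals, on which the test has almost no power beyond its level.

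**Step 1: the design.** Fix $m>0$, $\delta>0$ and an integer $k\ge2$. Let $\ell_0(u)=u$. For $1\le j\le k$, let
$$\ell_j(u)=c_ju+b_j,\qquad c_j=\frac{j}{\sqrt{j^2+1}},\qquad b_j=\frac{\delta}{\sqrt{j^2+1}}.$$
Thus $\ell_j$ is the tangent to $u\mapsto\sqrt{u^2+\delta^2}$ at $u=j\delta$. For $\tau>0$, take in $\mathbb R^2$
$$x_0=(1,0),\qquad x_j=(c_j,\tau b_j),\qquad\mu=(m,1/\tau).$$
Put $U=Y_1\sim\mathcal N(m,1)$. For a fixed realization of the noise, $\langle x_j,Y\rangle\to\ell_j(U)$ and $x_j/\|x_j\|\to(1,0)$ as $\tau\to0$.

**Step 2: the limiting selection rule.** For $j\ge1$ one has $-\ell_j(u)<|u|$. Hence
$$\max_{0\le j\le k}|\ell_j(u)|=\max\{-u,\ \ell_1(u),\dots,\ell_k(u),\ u\}.$$
The slopes in this list are strictly increasing, and $\ell_j$ is the only maximal line at $j\delta$. The lines are thus maximal on consecutive intervals $J_-,J_1,\dots,J_k,J_+$, with $j\delta$ in the interior of $J_j$. Moreover:

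- $J_-=(-\infty,-a]$, where $a=\delta/(1+\sqrt2)$;
- $J_j$ has length at most $3\delta$ for $1\le j<k$;
- $J_k\cup J_+\subset[(k-1)\delta,\infty)$.

**Step 3: the limiting p-value.** We let $\tau\to0$ and apply Lemma 3 of the Appendix.

Suppose that $U$ is interior to $J_-$. For small $\tau$, the column $x_0$ is selected and $R=-U$. The interval $I$ tends to $[a,\infty)$, so that
$$S\to S_0:=\bar\Phi(-U)/\bar\Phi(a)\ge2\bar\Phi(-U).$$
On this event, $S_0\le\alpha$ forces $U\le-z$, which has probability $\bar\Phi(z+m)$.

Suppose that $U$ is interior to $J_j$, with $1\le j<k$. Then $R\to U+\delta/j$ and $I$ tends to $J_j+\delta/j$, so that
$$S\to S_0:=\frac{\int_{J_j\cap[U,\infty)}\varphi(u+\delta/j)\,du}{\int_{J_j}\varphi(u+\delta/j)\,du}.$$
The variable $S_0$ would be uniform if $U$ had density proportional to $\varphi(u+\delta/j)$ on $J_j$. The ratio of the true density $\varphi(u-m)$ to this one is proportional to $e^{(m+\delta/j)u}$. It varies over $J_j$ by a factor of at most $e^{3\delta(m+\delta)}$. Therefore
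$$\mathbb P\{S_0\le\alpha,\ U\in J_j\}\le\alpha\,e^{3\delta(m+\delta)}\,\mathbb P\{U\in J_j\}.$$

**Step 4: conclusion.** Summing over the intervals and using Fatou's lemma, we obtain
$$b(\alpha)\le\limsup_{\tau\to0}\mathbb P_\mu\{S\le\alpha\}\le\bar\Phi(z+m)+\alpha e^{3\delta(m+\delta)}\Phi(m+\delta)+\bar\Phi((k-1)\delta-m).$$
Let $k\to\infty$ and then $\delta\to0$. This gives $b(\alpha)\le\psi(m):=\alpha\Phi(m)+\bar\Phi(z+m)$.

One has $\psi(0)=\alpha$. Also $\psi'(0)=2\bar\Phi(z)\varphi(0)-\varphi(z)<0$, because $\varphi/\bar\Phi$ is strictly increasing. Hence $b(\alpha)<\alpha$.

Finally, $\bar\Phi(z+m)\le\frac\alpha2e^{-mz}$. Choosing $m=z^{-1/2}$ gives
$$\frac12\le\frac{b(\alpha)}\alpha\le\Phi(z^{-1/2})+\frac12e^{-\sqrt z},$$
and the right-hand side tends to $1/2$ as $\alpha\to0$. For $\alpha=0.05$, the choice $m=1/2$ gives $b(\alpha)\le0.042$. ∎

## 4. Orthonormal groups

In this section the groups are orthonormal and their weights are equal, say to one. Then $N(y)=\max_g\|P_gy\|$, $R=N(Y)$ and $\theta=\nabla N(Y)$.

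**4.1. A formula for the power.** Let $\bar F_d$ be the survival function of the $\chi_d$ law, and define
$$h_d(r):=\bar F_d^{-1}(\alpha\bar F_d(r))-r,\qquad r\ge0.$$
By Lemma 4 of the Appendix, $h_d$ is positive, continuous and bounded, and $h_d<h_D$ when $d<D$.

**Proposition 5.** *For arbitrary group sizes,*
$$\mathbb P_\mu\{S\le\alpha\}=\alpha\,\mathbb E_\mu\exp\big(T\,h_{d_{\hat g}}(R)\big).\tag{4}$$

*Proof.* When $r$ increases, the score of $\hat g$ at $W+r\theta$ increases at unit speed. The other scores increase at most at that speed. So $I$ is a half-line, with left endpoint $r_-$ say.

Write $d=d_{\hat g}$. Then $S=\bar F_d(R)/\bar F_d(r_-)$, and replacing $R$ by $R+h_d(R)$ multiplies $S$ by $\alpha$. Under the null and given $\mathcal G$, the variable $R+h_d(R)$ therefore has the law of $R$ conditioned on $\{S\le\alpha\}$. Hence
$$\mathbb E_0\big[L(Y)\mathbb 1_{\{S\le\alpha\}}\mid\mathcal G\big]=\alpha\,\mathbb E_0\big[L(Y+h_d(R)\theta)\mid\mathcal G\big]=\alpha\,\mathbb E_0\big[L(Y)e^{Th_d(R)}\mid\mathcal G\big].$$
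Taking expectations gives (4). ∎

**4.2. Equal sizes.** We prove Theorem 3(1). Let $d$ be the common size, and set $H(r)=\int_0^rh_d$.

Anderson's inequality states that $t\mapsto\mathbb P\{Z+t\mu\in K\}$ is nonincreasing on $[0,\infty)$ for every convex set $K$ symmetric about the origin. Applied to the sublevel sets of $N$, it shows that
$$t\mapsto\mathbb E\,H(N(Z+t\mu))$$
is nondecreasing on $[0,\infty)$. The function $H\circ N$ is Lipschitz, so we may differentiate under the expectation at $t=1$. This gives $\mathbb E_\mu[T\,h_d(R)]\ge0$.

Since $e^x\ge1+x$, formula (4) shows that the power is at least $\alpha$. Equality requires $T=0$ almost surely, that is, $\langle\nabla N,\mu\rangle=0$ almost everywhere. Then $N$ is invariant under translation by $\mu$, so $N(\mu)=0$ and $X^\top\mu=0$. For $\mu=X\beta$, this forces $\mu=0$. ∎

**4.3. Unequal sizes.** We prove Theorem 3(2). The design is built so that $T>0$ tends to occur in small groups, and $T<0$ in a large group, where (4) gives it more weight.

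**Step 1: the design.** Let $e_0,\dots,e_D$ be the canonical basis of $\mathbb R^{D+1}$. For small $\tau>0$, set
$$E=\mathrm{span}(e_1,\dots,e_D),\qquad E_\tau=\mathrm{span}(e_1\cos\tau+e_0\sin\tau,\ e_2,\dots,e_D).$$
Choose distinct $d$-dimensional subspaces $F_1,F_2,\dots$ of $E_\tau$ whose union is dense in $E_\tau$. The groups are orthonormal bases of $E,F_1,\dots,F_k$, and the mean is $\mu=e_0+\varepsilon e_1$.

**Step 2: two limits.** As $k\to\infty$, one has $\max_{j\le k}\|P_{F_j}Y\|\to\|P_{E_\tau}Y\|$. The maximizing projection converges to $P_{E_\tau}Y$, because
$$\|P_{E_\tau}Y-P_{F_j}Y\|^2=\|P_{E_\tau}Y\|^2-\|P_{F_j}Y\|^2.$$
Next, as $\tau\to0$, one has $P_{E_\tau}Y\to\xi:=P_EY$ and
$$\|P_{E_\tau}Y\|^2-\|P_EY\|^2=2\tau Y_0Y_1+O(\tau^2).$$
In the iterated limit, the selected size is thus
$$d^*=\begin{cases}d&\text{if }Y_0Y_1>0,\\ D&\text{if }Y_0Y_1<0,\end{cases}$$
while $R\to\|\xi\|$ and $T\to\varepsilon Y_1/\|\xi\|$. The exponent in (4) is bounded, so dominated convergence gives
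$$\lim_{\tau\to0}\lim_{k\to\infty}\frac{\mathbb P_\mu\{S\le\alpha\}}\alpha=\mathbb E_\mu e^{\varepsilon V},\qquad V:=\frac{Y_1}{\|\xi\|}\,h_{d^*}(\|\xi\|).$$

**Step 3: first-order expansion.** The variable $V$ is bounded, and $\mathbb P_\mu\to\mathbb P_{e_0}$ in total variation as $\varepsilon\to0$. Hence
$$\mathbb E_\mu e^{\varepsilon V}=1+\varepsilon\,\mathbb E_{e_0}V+o(\varepsilon).$$
Under $\mathbb P_{e_0}$, the variables $Y_0\sim\mathcal N(1,1)$, $\|\xi\|$ and $\xi/\|\xi\|$ are independent, and the last one is uniform on the unit sphere of $E$. Therefore
$$\mathbb E_{e_0}V=\Big(\Phi(1)-\frac12\Big)\ \mathbb E_{e_0}\Big[\frac{|Y_1|}{\|\xi\|}\Big]\ \mathbb E_{e_0}\big[(h_d-h_D)(\|\xi\|)\big]<0.$$
Choosing $\varepsilon>0$ small, then $\tau$ small, and then $k$ large gives a power strictly below $\alpha$. ∎

*Remark.* For principal components, a classical invariance argument improves Theorem 1 to unbiasedness. The likelihood ratio of the singular values $s$ is proportional to $\mathbb E\exp\langle\mu,O_1\mathrm{diag}(s)O_2^\top\rangle$, where $O_1,O_2$ are independent Haar frames. This function is even and convex in $s_1$, hence nondecreasing for $s_1\ge0$. Given $s_2,s_3,\dots$, the p-value is a decreasing function of $s_1$ and is uniform under the null. The covariance inequality used for (3) concludes.

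## 5. General groups

In this section we prove Theorem 4. Each group has one direction that drives the selection, and a second one that carries a large negative mean. The second direction has almost no effect on the selection, but it enters (1) in full.

**Step 1: the design.** Let $e_*,e_0,e_1,\dots,e_k$ be an orthonormal basis of $\mathbb R^{k+2}$. Fix $m_0>0$ and set $m=\sqrt{2\log k}-1$. For $\tau>0$ and $1\le j\le k$, define
$$a_j=e_0+\tau e_j,\qquad a_j'=e_j-\tau e_*,\qquad X_j=(a_j,\ \tau a_j'),\qquad\mu=m_0e_0+\frac m\tau\,e_*.$$
All weights equal one.

The test is unchanged if every $X_j$ is replaced by $cX_jO$, where $c>0$ and $O$ is a rotation of $\mathbb R^2$. All groups have the same Gram matrix, and some rotation equalizes its two diagonal entries. The design is thus equivalent to one with unit columns.

**Step 2: the limit $\tau\to0$.** Fix the noise. The coordinates $Y_0,\dots,Y_k$ do not depend on $\tau$, and $\tau Y_*\to m$. For any vector $y$ such that $y_0,\dots,y_k$ and $\tau y_*$ remain bounded,
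$$\|X_i^\top y\|^2=y_0^2+2\tau y_0y_i+O(\tau^2).\tag{5}$$
Let $Y_{(1)}>Y_{(2)}$ be the two largest values among $Y_1,\dots,Y_k$, and let $j$ be the index of the largest. We work on the event
$$B:=\{Y_0>0,\ Y_{(2)}>m\}.$$
By (5), group $j$ is selected for small $\tau$. The Gram matrix of $(a_j,a_j')$ tends to the identity, while $\langle a_j,Y\rangle\to Y_0$ and $\langle a_j',Y\rangle\to Y_{(1)}-m$. Hence
$$P_jY\to Y_0e_0+(Y_{(1)}-m)e_j,\qquad R^2\to R_0^2:=Y_0^2+(Y_{(1)}-m)^2.$$

For $s>0$, consider the point $y=W+sR\theta=Y+(s-1)P_jY$. Its coordinates satisfy
$$y_0\to sY_0>0,\qquad y_j\to m+s(Y_{(1)}-m),\qquad y_i=Y_i\quad(1\le i\le k,\ i\ne j).$$
Set
$$s_0:=\frac{Y_{(2)}-m}{Y_{(1)}-m}.$$
By (5), group $j$ is eventually selected at $y$ if $s>s_0$, and eventually not selected if $s<s_0$. Since $\bar F_2(r)=e^{-r^2/2}$, Lemma 3 gives
$$S\to S_0:=\exp\big(-R_0^2(1-s_0^2)/2\big)\qquad\text{on }B.$$
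Consequently,
$$\limsup_{\tau\to0}\mathbb P_\mu\{S\le\alpha\}\le\mathbb P(B^c)+\mathbb P(B\cap\{S_0\le\alpha\}).\tag{6}$$

**Step 3: the limit $k\to\infty$.** The variables $Y_1,\dots,Y_k$ are independent and standard normal. Both $Y_{(1)}-\sqrt{2\log k}$ and $Y_{(2)}-\sqrt{2\log k}$ therefore tend to zero in probability. It follows that $s_0\to1$ in probability, while $R_0$ remains bounded in probability. Thus $S_0\to1$ in probability.

Also $\mathbb P(B^c)\to\bar\Phi(m_0)$, so the right-hand side of (6) tends to $\bar\Phi(m_0)$. Choosing $m_0$ large, then $k$ large, and then $\tau$ small completes the proof. ∎

## Appendix

**Lemma 3.** *Consider a family of designs and observations indexed by $\tau\to0$, for which the selected group has a fixed rank $d$ and $R_\tau\to R_0>0$. Let $I_0\subset(0,\infty)$ be an interval of positive length. Assume that $\mathbb 1_{I_\tau}(sR_\tau)\to\mathbb 1_{I_0}(sR_0)$ for almost every $s>0$. Then $S_\tau$ converges to the value of* (1) *at $(R_0,I_0)$.*

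*Proof.* Substitute $r=sR_\tau$ in both integrals of (1), and cancel the factor $R_\tau^d$. For small $\tau$, the integrands are bounded by $s^{d-1}e^{-s^2R_0^2/4}$. Dominated convergence applies, and the limiting denominator is positive. ∎

**Lemma 4.** *The function $h_d$ is continuous and satisfies $0<h_d\le h_d(0)$. If $d<D$, then $h_d<h_D$ on $[0,\infty)$.*

*Proof.* Continuity and positivity follow from the definition. The hazard rate $\rho_d=-\bar F_d'/\bar F_d$ satisfies, for $r>0$,
$$\frac1{\rho_d(r)}=\int_0^\infty\Big(1+\frac sr\Big)^{d-1}e^{-rs-s^2/2}\,ds.$$
It is thus increasing in $r$ and strictly decreasing in $d$. Both remaining claims follow from the identity
$$\int_r^{r+h_d(r)}\rho_d(u)\,du=\log(1/\alpha).\qquad∎$$
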